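\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\til}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\bx}{{\bf x}}
\newcommand{\emptyword}{\varepsilon}
\renewcommand{\P}{\mathcal P}

\begin{document}

\title{A short proof of Labb\'e's counterexample\\
to a question of Hof, Knill and Simon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Labb\'e showed that the fixed point of $a\mapsto aca$, $b\mapsto cab$,
$c\mapsto b$ contains arbitrarily long palindromes, although the identity is
the only morphism that fixes it and has a conjugate in class $\P$. His proof
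computes the stabilizer of this word by means of the rigidity theorem for
Sturmian words. We give a short proof that uses no outside result and rests on
the lengths of the palindromic prefixes.
\end{abstract}

\section{Introduction}

\emph{Class $\P$} consists of the morphisms of the form
$\alpha\mapsto pq_\alpha$, where the words $q_\alpha$ are palindromes and $p$
is a palindrome that does not depend on the letter $\alpha$. Hof, Knill and
Simon \cite{HKS} introduced it in their study of Schr\"odinger operators with
singular continuous spectrum. They observed that a primitive morphism in this
class generates \emph{palindromic} sequences, that is, sequences with
arbitrarily long palindromic factors, and they asked about the converse.
Blondin Mass\'e and Labb\'e gave their question the following form.

\begin{conjecture}{\rm\cite{Lab08}}\label{conj}
Every palindromic fixed point of a primitive morphism is also fixed by a
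morphism, other than the identity, that has a conjugate in class $\P$.
\end{conjecture}

This holds for periodic sequences \cite{ABCD}, for two letters \cite{Tan} and
for marked morphisms \cite{LP}. Labb\'e \cite{Lab14} showed that it fails for
three letters (Theorem~\ref{thm:main} below). His proof, the only one we know,
has two stages. He first writes his word as a morphic image of a Sturmian word
and determines all the morphisms that fix it. For this he uses the theorem that
the morphisms fixing a Sturmian word generated by a morphism are the powers of
a single one \cite{See,RS}. He then rules out each of these morphisms by
locating the points of symmetry of two families of words, with the help of a
primitivity lemma and the theorem of Fine and Wilf.

In this article, we prove the same theorem without determining the morphisms
that fix the word, and with none of these tools. The prefixes $u$ of length at
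least $4$ for which $u\,aca$ is a palindrome are easily listed: their lengths
are $4,10,24,58,\dots$ (Lemma~\ref{lem:prefixes}). A morphism $\varphi$
satisfying the conclusion of Conjecture~\ref{conj} has to preserve this
palindromic property up to a shift, and the recurrence satisfied by the lengths
forces the shift to be zero (Proposition~\ref{prop:two}). Now $ac$ and $aca$
have the property too, and the list is too sparse to contain both
$\varphi(ac)$ and $\varphi(aca)$.

Several ingredients come from \cite{Lab14}: points of symmetry and their
behaviour under conjugacy, the factorization into blocks $ab$ and $ac$, and the
palindromes of Lemma~\ref{lem:prefixes}(i) with their recurrence.
Desubstituting palindromes is a standard technique; see for instance
\cite{ABCD}. The new steps are Lemma~\ref{lem:prefixes}(ii),
Proposition~\ref{prop:two} and the comparison of $\varphi(ac)$ with
$\varphi(aca)$. Everything we use is proved below.

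Section~\ref{sec:def} sets up the notation and one general lemma, and
Section~\ref{sec:main} contains the proof.

\section{Definitions and notation}\label{sec:def}

\subsection{Combinatorics on words}

We write $|u|$ for the length of a word $u$, $\til u$ for its reversal and
$\emptyword$ for the empty word. A \emph{palindrome} is a word, possibly empty,
equal to its reversal. Positions are numbered from $0$. If $u$ is nonempty,
then $u^\omega=uuu\cdots$, and for any $i\in\Z$ we let $u_i$ be the letter of
$u$ at position $i\bmod|u|$. For nonempty $u$,
\begin{equation}\label{eq:shift}
uw=wv \quad\Longrightarrow\quad u_{i+|w|}=v_i \ \text{ for all } i\in\Z.
\end{equation}
Indeed, $u^nw=wv^n$ for all $n$, so $u^\omega=wv^\omega$. This gives the
equality for $i\geq0$, and both sides have period $|u|=|v|$ in $i$.

\subsection{Symmetric words}

Following \cite{Lab14}, we call $d\in\Z$ a \emph{point of symmetry} of a
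nonempty word $u$ if $u_{d-i}=u_i$ for all $i\in\Z$. We do not reduce $d$
modulo $|u|$, since one integer will serve for words of many lengths. It is
immediate that, if $d$ is a point of symmetry of $u$ and $|u|+d+1\geq0$, then
\begin{equation}\label{eq:pal}
\text{the prefix of $u^\omega$ of length $|u|+d+1$ is a palindrome.}
\end{equation}

\subsection{Morphisms}

All morphisms map a free monoid to itself, and they may erase letters. A
morphism is \emph{primitive} if one of its powers sends each letter to a word
containing all letters. The \emph{stabilizer} $\Stab(\bx)$ of an infinite word
$\bx$ is the set of morphisms $\varphi$ with $\varphi(\bx)=\bx$. Two morphisms
$\varphi$ and $\psi$ are \emph{conjugate} if, for some word $w$, either
$\varphi(v)w=w\psi(v)$ for all words $v$, or $\psi(v)w=w\varphi(v)$ for all
words $v$. In both cases $|\varphi(v)|=|\psi(v)|$.

The next lemma is a variant of one in \cite{Lab14} about the images of letters.

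\begin{lemma}\label{lem:common}
Let $\varphi$ be conjugate to a morphism $\psi:\alpha\mapsto pq_\alpha$ in
class $\P$, and let $z$ be a palindrome. There is an integer
$d\equiv|\varphi(z)|+|p|-1\pmod 2$ that is a point of symmetry of $\varphi(v)$
whenever $vz$ is a palindrome and $\varphi(v)\neq\emptyword$.
\end{lemma}

\begin{proof}
If $y=\alpha_1\cdots\alpha_n$ is a palindrome, then so is
$\psi(y)p=pq_{\alpha_1}p\cdots pq_{\alpha_n}p$. Put $r=\psi(z)p$ and
$u=\psi(v)$. Then $r$ and $ur$ are palindromes, so $ur=r\til u$, and
\eqref{eq:shift} gives $u_{|r|+i}=u_{-1-i}$ for all $i$. Applied to the
conjugacy relation, \eqref{eq:shift} also gives $\varphi(v)_{m+i}=u_i$, where
$m=\pm|w|$ does not depend on $v$. Hence
$\varphi(v)_{m+|r|+i}=\varphi(v)_{m-1-i}$ for all $i$, and we can take
$d=2m+|r|-1$.
\end{proof}

\section{The counterexample}\label{sec:main}

Labb\'e's morphism and its fixed point are
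\[
\gamma:a\mapsto aca,\ b\mapsto cab,\ c\mapsto b,
\qquad
\bx_\gamma=\lim_{k\to\infty}\gamma^k(a)=acabacacabacabacabacacab\cdots.
\]
The image of each letter under $\gamma^2$ contains $a$, $b$ and $c$, so
$\gamma$ is primitive.

\begin{theorem}[Labb\'e \cite{Lab14}]\label{thm:main}
The word $\bx_\gamma$ is palindromic, and the identity is the only morphism in
$\Stab(\bx_\gamma)$ having a conjugate in class $\P$.
\end{theorem}

\subsection{The palindromic prefixes of $\bx_\gamma$}

Consider the prefixes $s_k=\gamma^k(ac)$ of $\bx_\gamma$ and their lengths
$\ell_k=|s_k|$. We have $s_0=ac$, $s_1=acab$ and $s_2=s_1s_0s_1$. Applying
$\gamma^k$ to the last equality, we get
\begin{equation}\label{eq:rec}
s_{k+2}=s_{k+1}\,s_k\,s_{k+1}
\qquad\text{and}\qquad
\ell_{k+2}=2\ell_{k+1}+\ell_k .
\end{equation}
Thus $\ell_{k+1}\geq2\ell_k$ for all $k\geq0$. For $k\geq1$, this inequality
is strict, and $s_k$ begins with $acab$ and ends with $b$. Each $s_k$ is a
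product of blocks $ab$ and $ac$, so the letter $a$ occupies exactly the even
positions of $\bx_\gamma$.

\begin{lemma}\label{lem:prefixes}
\leavevmode
\begin{enumerate}[\rm (i)]
\item For every $k\geq0$, the word $s_k\,aca$ is a palindrome.
\item If $u$ is a prefix of $\bx_\gamma$ such that $|u|\geq4$ and $u\,aca$ is
a palindrome, then $u=s_k$ for some $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in\{b,c\}$ we have $\gamma(a\alpha)=r_\alpha b$, where $r_b=acaca$
and $r_c=aca$ are distinct palindromes without the letter $b$. Let
$v=a\alpha_1\cdots a\alpha_n$ with all $\alpha_i\in\{b,c\}$. Each of the words
\[
v\,aca=a\,\alpha_1\,a\cdots a\,\alpha_n\,a\,c\,a
\qquad\text{and}\qquad
\gamma(v)\,aca=r_{\alpha_1}\,b\cdots b\,r_{\alpha_n}\,b\,r_c
\]
is a palindrome exactly when $\alpha_1\cdots\alpha_nc$ is one. Therefore
\begin{equation}\label{eq:iff}
v\,aca\text{ is a palindrome}\iff\gamma(v)\,aca\text{ is a palindrome}.
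\end{equation}
As $s_0\,aca=acaca$ is a palindrome, (i) follows.

We prove (ii) by induction on $|u|$. The palindrome $u\,aca$ begins with
$acab$, so $u$ ends with $b$. In $\bx_\gamma=\gamma(\bx_\gamma)$, every $b$ is
the last letter of a block $\gamma(a\alpha)$. Hence $u=\gamma(v)$ for a shorter
nonempty prefix $v$ of even length, and $v\,aca$ is a palindrome by
\eqref{eq:iff}. Either $v=s_0$, or $|v|\geq4$ and the induction hypothesis
applies. In both cases $u=\gamma(v)=s_k$ for some $k\geq1$.
\end{proof}

\subsection{Points of symmetry and the stabilizer of $\bx_\gamma$}

\begin{proposition}\label{prop:two}
Let $\varphi\in\Stab(\bx_\gamma)$. If an integer $d$ is a point of symmetry of
$\varphi(s_k)$ for all large $k$, then $d=2$.
\end{proposition}

\begin{proof}
The words $t_k=\varphi(s_k)$ are prefixes of $\bx_\gamma$, and their lengths
$n_k$ are nondecreasing and tend to infinity. By \eqref{eq:rec},
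\[
t_{k+1}=t_k\,t_{k-1}\,t_k
\qquad\text{and}\qquad
n_{k+1}=2n_k+n_{k-1}.
\]
In particular, $t_kt_{k-1}$ is a prefix of both $\bx_\gamma$ and $t_k^\omega$.
For large $k$ we have $7\leq n_k+d+1\leq n_k+n_{k-1}$, so by \eqref{eq:pal} the
prefix of $\bx_\gamma$ of length $n_k+d+1$ is a palindrome. It begins with
$aca$, hence ends with $aca$. By Lemma~\ref{lem:prefixes}(ii), the number
$m_k=n_k+d-2$ is a term of the sequence $(\ell_j)$.

Since $2n_k\leq n_{k+1}\leq3n_k$, we have $m_k<m_{k+1}<4m_k$ for large $k$. But
$\ell_{j+2}\geq4\ell_j$ for all $j$. So, for large $k$, the numbers $m_k$,
$m_{k+1}$, $m_{k+2}$ are consecutive terms of $(\ell_j)$, and \eqref{eq:rec}
gives
\[
0=m_{k+2}-2m_{k+1}-m_k=(n_{k+2}-2n_{k+1}-n_k)-2(d-2)=-2(d-2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Deleting $aca$ from both ends of the palindrome $s_k\,aca$, with $k\geq1$,
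leaves a palindromic factor of $\bx_\gamma$ of length $\ell_k-3$. So
$\bx_\gamma$ is palindromic.

Let $\varphi\in\Stab(\bx_\gamma)$ be conjugate to a morphism
$\alpha\mapsto pq_\alpha$ in class $\P$, and write $A$, $B$, $C$ for
$\varphi(a)$, $\varphi(b)$, $\varphi(c)$. Let $d$ be given by
Lemma~\ref{lem:common} with $z=aca$. By Lemma~\ref{lem:prefixes}(i) and
Proposition~\ref{prop:two}, $d=2$.

Let $v$ be one of the prefixes $ac$, $aca$, $acab$. Then $v\,aca$ is a
palindrome and $\varphi(v)$ is a prefix of $\bx_\gamma$. If
$|\varphi(v)|\geq4$, then $\varphi(v)$ begins with $aca$ and has $2$ as a point
of symmetry, so $\varphi(v)\,aca$ is a palindrome by \eqref{eq:pal}.
Lemma~\ref{lem:prefixes}(ii) now shows that
\begin{equation}\label{eq:list}
\text{each of $AC$, $ACA$, $ACAB$ has length at most $3$ or is some $s_j$ with
$j\geq1$.}
\end{equation}

\emph{The word $A$ is nonempty.} Otherwise $p=\emptyword$, because
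$|p|\leq|A|$, and the congruence in Lemma~\ref{lem:common} shows that $|C|$ is
odd. As $CC=\varphi(acac)$ is a factor of $\bx_\gamma$, the first letter of $C$
would occur in $\bx_\gamma$ at an even and at an odd position. No letter does.

\emph{We have $A=a$ and $C=c$.} Suppose that $ACA=s_j$ with $j\geq1$. Then the
prefix $A$ of $\bx_\gamma$ ends with $b$, so $|A|\geq4$. By \eqref{eq:list},
$AC=s_i$ with $1\leq i<j$. This is impossible, since it gives
$\ell_j>2\ell_i=2|AC|\geq|ACA|=\ell_j$. Hence $|ACA|\leq3$ and $A=a$. Since
$\bx_\gamma$ does not begin with $aa$, we get $C=c$.

\emph{We have $B=b$.} We now know that
$\bx_\gamma=\varphi(acab\,acac\cdots)=acaB\,acac\cdots$. The fourth letter of
$\bx_\gamma$ is $b$, so $B\neq\emptyword$, and $acaB=s_j$ with $j\geq1$ by
\eqref{eq:list}. By \eqref{eq:rec}, the prefix $s_j$ is followed by $s_{j-1}$,
which begins with $acab$ rather than $acac$ when $j\geq2$. So $j=1$ and $B=b$.

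Therefore $\varphi=\Id$.
\end{proof}

\section{Conclusion}

Labb\'e's longer argument also yields a description of $\Stab(\bx_\gamma)$.
Theorem~\ref{thm:main} does not need one. Erasing members of the stabilizer,
such as $a\mapsto\emptyword$, $b\mapsto ab$, $c\mapsto ac$, are covered above
by a parity check.

Any proof has to use the beginning of $\bx_\gamma$ and not only its set of
factors. Indeed, Harju, Vesti and Zamboni \cite{HVZ} noticed that deleting the
first two letters of $\bx_\gamma$ gives a fixed point of the class $\P$
morphism $a\mapsto ab$, $b\mapsto acac$, $c\mapsto ac$. For the same reason,
this example does not bear on the version of the question of Hof, Knill and
Simon that concerns languages, which is discussed in \cite{HVZ,LP}.

\end{document}
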